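\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\numberwithin{equation}{section}

\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Nc}{\mathcal N}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\be}{\bm e}
\newcommand{\bX}{\bm X}
\newcommand{\bU}{\bm U}
\newcommand{\bZ}{\bm Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightsquigarrow}
\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
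\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Empirical copulas of block maxima\\ under optimal mixing and bias conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limit copula of the componentwise maxima of a stationary time series can be
estimated by the empirical copula of a sample of block maxima. The available
functional central limit theorems for this estimator assume absolute regularity,
several rate conditions, and one of a list of conditions on the bias. We show
that, for $k$ blocks of length $m$, the serial dependence need only satisfy
$\sum_{h\le\sqrt k}\alpha(hm)\to0$, where $\alpha$ is the strong mixing
coefficient. This condition is optimal: for every mixing rate and every sequence
of block sizes violating it, there is a counterexample, even an absolutely regular
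one. For a smooth limit copula, the conditions on the bias are replaced by a
single one that is necessary and sufficient. The results cover disjoint blocks as
well as sliding blocks, the latter uniformly in the block size. They rest on a
maximal inequality which also shows that the classical multivariate empirical
process converges weakly as soon as the strong mixing coefficients are summable.
\end{abstract}

\section{Introduction}

In the block maxima method, a long record is summarized by its largest values over
stretches of equal length, and these values are used for inference on extremes
\citep{Gum58}. If several variables are recorded, the dependence between their
maxima is described by a copula. For weakly dependent series, its limit for
increasing block length is an extreme value copula \citep{Hsi89}. As actual blocks
are finite and mutually dependent, a faithful asymptotic theory starts from the
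underlying series and lets both the block length $m$ and the number of blocks $k$
grow. For independent univariate data, see \citet{Dom15} and \citet{FH15}.

The multivariate theory is due to \citet{BS14}. Their main result, Theorem~3.5,
gives weak convergence of the empirical copula process of disjoint block maxima.
In terms of the $\alpha$- and $\beta$-mixing coefficients of the series, it
requires a sequence $\ell\to\infty$ with $\ell=o(m)$ such that
\begin{equation}\label{eq:BS}
  k\,\alpha(\ell)\to0,\qquad (m/\ell)\,\alpha(\ell)\to0,\qquad \sqrt k\,\beta(m)\to0 .
\end{equation}
\citet{ZVB21} treated sliding blocks, uniformly over block sizes of the order $m$.
They assume that, for some $\eps>0$,
\begin{equation}\label{eq:ZVB}
  \alpha(h)=o(h^{-1-\eps}),\qquad k^{1/2+\eps}\alpha(m)\to0,\qquad \sqrt k\,\beta(m)\to0 .
\end{equation}
In both papers, tightness is obtained by coupling with independent blocks, which
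is why absolute regularity is needed. Both also impose one of several sufficient
conditions on the way in which the copula of the block maxima approaches its limit.

We prove these limit theorems with \eqref{eq:BS} and \eqref{eq:ZVB} replaced by
\begin{equation}\label{eq:main}
  \sum_{1\le h\le\sqrt k}\alpha(hm)\to0 .
\end{equation}
The series need not be absolutely regular. The last requirement in \eqref{eq:BS}
implies \eqref{eq:main} on its own, and so does each of the three requirements in
\eqref{eq:ZVB}. If $\sum_h\alpha(h)<\infty$, then all block sizes with
$m,k\to\infty$ are allowed. We show that no weaker condition on the mixing rate and
the block size suffices, not even one on the $\beta$-mixing coefficients. We also
find the exact condition on the bias: after multiplication by $\sqrt k$, it must be
asymptotically constant over distances of the order $1/\sqrt k$.

The main difficulty is tightness, and it is already present for the ordinary
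empirical process of a fixed stationary sequence. For that process,
$\sum_h\beta(h)<\infty$ is the natural borderline in the absolutely regular case
\citep{DMR95}. Under strong mixing, the best condition known to us is
$\alpha(h)=O(h^{-1-\eps})$, due to \citet[Chapter~7]{Rio00}; see \citet{SY96} for an
earlier result and \citet{Buc15} for the sequential process. Our maximal inequality
lowers this to $\sum_h\alpha(h)<\infty$. Its proof uses chaining with adaptive
truncation, as in \citet{Oss87} and \citet{DMR95}. The new point is to truncate sums
over long stretches of data according to Euclidean norms that control all the links
of one level of the chain at once. In Euclidean spaces, strong mixing yields
covariance bounds that do not depend on the dimension \citep{DP82}, and these take
the place of coupling.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:main} states the
maximal inequality and the limit theorems. The examples in Section~\ref{sec:ex}
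show that the conditions are sharp, and Section~\ref{sec:concl} discusses what is
left open. The proofs are in Appendices~\ref{app:main} and~\ref{app:ex}.

\section{Setting, notation, and assumptions}\label{sec:prelim}

Let $(\bX_t)_{t\in\ZZ}$ be a strictly stationary series in $\RR^d$ with continuous
margins, observed at $t=1,\dots,n$. Inequalities, maxima, minima and powers of
vectors are componentwise. Put $\bm M_{r,t}=\max(\bX_t,\dots,\bX_{t+r-1})$. This
vector has distribution function $F_r$, continuous margins $F_{r,j}$, and copula
$C_r$. Thus $C_r$ is the distribution function of
$\bU_{r,t}=(F_{r,j}(M_{r,t,j}))_{j=1}^d$. We regard copulas as distribution
functions on all of $\RR^d$. They are $1$-Lipschitz in each coordinate, so the
convergence in the next condition is automatically uniform.

\begin{condition}\label{c:doa}
As $r\to\infty$, the copulas $C_r$ converge pointwise to a copula $C_\infty$.
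\end{condition}

Let $m=m_n$ be a sequence of block sizes and let $k=\floor{n/m}$. We use blocks of
length $r=\floor{ma}$, for $a\in A$, starting at the points of a set $T_r$. There
are two schemes.
\begin{itemize}
\item \emph{Disjoint blocks}: $A=\{1\}$ and $T_m=\{1,m+1,\dots,(k-1)m+1\}$.
\item \emph{Sliding blocks}: $A=[a_\wedge,a_\vee]$ with
$0<a_\wedge\le a_\vee<\infty$, and $T_r=\{1,\dots,n-r+1\}$.
\end{itemize}
The normalized ranks are
$\hat U_{r,t,j}=|T_r|^{-1}\sum_{s\in T_r}I(M_{r,s,j}\le M_{r,t,j})$. The estimators
for known and for unknown margins are
\[
  \hat C^\circ_{n,r}(\bu)=\frac1{|T_r|}\sum_{t\in T_r}I(\bU_{r,t}\le\bu),\qquad
  \hat C_{n,r}(\bu)=\frac1{|T_r|}\sum_{t\in T_r}I(\hat\bU_{r,t}\le\bu).
\]
With $r=\floor{ma}$, define the two empirical processes and the scaled bias by
\begin{gather*}
  \Cb_n^\circ(\bu,a)=\sqrt k\{\hat C^\circ_{n,r}(\bu)-C_r(\bu)\},\qquad
  \Cb_n(\bu,a)=\sqrt k\{\hat C_{n,r}(\bu)-C_r(\bu)\},\\
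  \Delta_n(\bu,a)=\sqrt k\{C_r(\bu)-C_\infty(\bu)\}.
\end{gather*}
Weak convergence, $\weak$, is as in \citet{VW96}. Expectations and probabilities
are outer ones where necessary.

The strong mixing coefficient $\alpha(h)$ is the supremum of
$|\Pr(G\cap H)-\Pr(G)\Pr(H)|$ over $G\in\sigma(\bX_t:t\le0)$ and
$H\in\sigma(\bX_t:t\ge h)$. The coefficient of absolute regularity $\beta(h)$ is the
total variation distance between the joint law of $(\bX_t)_{t\le0}$ and
$(\bX_t)_{t\ge h}$ and the product of their laws. Both are nonincreasing, and
$\alpha\le\beta$.

\begin{condition}\label{c:mix}
As $n\to\infty$: \textup{(i)} $m\to\infty$ and $m=o(n)$;
\textup{(ii)} $\sum_{1\le h\le\sqrt k}\alpha(hm)\to0$.
\end{condition}

Given (i), part (ii) holds if either $\sqrt k\,\alpha(m)\to0$ or
$\sum_h\alpha(h)<\infty$. Table~\ref{tab} compares it with the earlier conditions.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
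\toprule
 & $0<\theta<1$ & $\theta=1$ & $\theta>1$\\
\midrule
\eqref{eq:BS} requires & $m\gg n^{1/(1+\theta)}$ & $m\gg n^{1/2}$ & $m\gg n^{1/(1+\theta)}$\\
\eqref{eq:ZVB} requires & excluded & excluded & $m\gg n^{1/(1+2\theta)}$\\
\eqref{eq:main} is equivalent to & $m\gg n^{(1-\theta)/(1+\theta)}$ & $m\gg\log n$ & $m\to\infty$\\
\bottomrule
\end{tabular}
\caption{Admissible block sizes if $\alpha(h)\asymp\beta(h)\asymp h^{-\theta}$.}\label{tab}
\end{table}

\section{Main results}\label{sec:main}

Our goal is Theorem~\ref{t:cop}, which characterizes the weak convergence of
$\Cb_n$. It is derived from the result for known margins in Section~\ref{s:emp},
which in turn relies on the inequality of Section~\ref{s:max}.

\subsection{A maximal inequality under strong mixing}\label{s:max}

An \emph{orthant} is a product of $d$ sets of the form $[0,x]$ or $[0,x)$ with
$x\in[0,1]$. Let $D\ge1$ and let $w,R$ be integers with $1\le w\le R\le Dw$. On
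$\mathcal Z=([0,1]^d)^{w+R-1}$, let $\Fc$ be the class of functions
\[
  f_{r,O}(z)=\frac1w\sum_{t=1}^wI\{\max(z_t,\dots,z_{t+r-1})\in O\},
  \qquad w\le r\le R,\quad O\text{ an orthant}.
\]
For $w=R=1$, these are simply the indicators of orthants. Given a stationary
sequence $(\zeta_i)_{i\in\ZZ}$ in $\mathcal Z$ with strong mixing coefficients
$\alpha_\zeta$, write
\[
  S_N(f)=\sum_{i=1}^N\{f(\zeta_i)-\E f(\zeta_i)\},\qquad
  \Lambda_q=1+\sum_{h=1}^q\alpha_\zeta(h).
\]

\begin{theorem}[Maximal inequality]\label{t:max}
There is a constant $K$, depending only on $d$ and $D$, with the following
property. For all integers $N,q\ge1$ and $J\ge0$, there is a map $\pi:\Fc\to\Fc$
taking at most $e^{K(J+1)}$ values such that
\[
  \E\sup_{f\in\Fc}|S_N(f-\pi f)|
  \le K\Bigl\{(J+1)q+2^{-J/4}\frac{N\Lambda_q}q+2^{J/2}N\alpha_\zeta(q)\Bigr\}.
\]
\end{theorem}

The bound contains no logarithm of $N$. This gives the following by-product, for
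which the margins need not be continuous.

\begin{corollary}[Classical empirical process]\label{t:donsker}
If $(\bX_t)_t$ is stationary and $\sum_h\alpha(h)<\infty$, then
$n^{-1/2}\sum_{t=1}^n\{I(\bX_t\le\bx)-F_1(\bx)\}$ converges weakly in
$\ell^\infty(\RR^d)$ to a tight centered Gaussian process with covariance
$\sum_{t\in\ZZ}\Cov\{I(\bX_0\le\bx),I(\bX_t\le\by)\}$.
\end{corollary}

Both results are proved in Appendix~\ref{a:max}.

\subsection{The empirical process of block maxima}\label{s:emp}

Let $\Cb^\circ$ be the centered Gaussian process on $[0,1]^d\times A$ with the
following covariance. For disjoint blocks, it is
\[
  \gamma(\bu,\bv)=C_\infty(\bu\wedge\bv)-C_\infty(\bu)C_\infty(\bv).
\]
For sliding blocks, the covariance of $\Cb^\circ(\bu,a)$ and $\Cb^\circ(\bv,a')$ is
\begin{equation}\label{eq:cov}
  \int_{-a'}^a\Bigl\{C_\infty(\bu)^{1-\lambda/a}\,
  C_\infty(\bu^{1/a}\wedge\bv^{1/a'})^{\lambda}\,
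  C_\infty(\bv)^{1-\lambda/a'}-C_\infty(\bu)C_\infty(\bv)\Bigr\}\,ds,
\end{equation}
where $\lambda=\lambda(s)$ is the length of $[0,a]\cap[s,s+a']$ and $0^0=1$. These
are the limits found by \citet{BS14} and \citet{ZVB21}, respectively.

\begin{theorem}[Known margins]\label{t:emp}
Assume Conditions~\ref{c:doa} and~\ref{c:mix}. In both schemes,
$\Cb_n^\circ\weak\Cb^\circ$ in $\ell^\infty([0,1]^d\times A)$, and the limit has
continuous paths.
\end{theorem}

The proof is in Appendix~\ref{a:emp}.

\subsection{The empirical copula process of block maxima}\label{s:cop}

We keep the usual smoothness assumption of \citet{Seg12} on the limit copula.

\begin{condition}\label{c:smooth}
For each $j$, the derivative $\dot C_{\infty,j}=\partial C_\infty/\partial u_j$
exists and is continuous on $\{\bu\in[0,1]^d:0<u_j<1\}$.
\end{condition}

Set $\dot C_{\infty,j}=0$ if $u_j\in\{0,1\}$. Let $\bu^{(j)}$ be $\bu$ with all
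coordinates except the $j$th replaced by $1$, and let $\be_j$ be the $j$th unit
vector. The candidate limit is
\[
  \Cb(\bu,a)=\Cb^\circ(\bu,a)-\sum_{j=1}^d\dot C_{\infty,j}(\bu)\,\Cb^\circ(\bu^{(j)},a).
\]
Its paths are continuous, since $0\le\dot C_{\infty,j}\le1$ and
$\Cb^\circ(\bu^{(j)},a)=0$ for $u_j\in\{0,1\}$.

\begin{condition}\label{c:bias}
For every $j$, every $\delta\in(0,1/2)$ and every $x\in\RR$,
\[
  \Delta_n(\bu+x\be_j/\sqrt k,a)-\Delta_n(\bu,a)\to0,
\]
uniformly in $a\in A$ and in $\bu\in[0,1]^d$ with $u_j\in[\delta,1-\delta]$.
\end{condition}

Under Condition~\ref{c:smooth}, the mean value theorem shows that
Condition~\ref{c:bias} is equivalent to
\begin{equation}\label{eq:diffq}
  \sqrt k\{C_{\floor{ma}}(\bu+x\be_j/\sqrt k)-C_{\floor{ma}}(\bu)\}
  \to x\,\dot C_{\infty,j}(\bu),
\end{equation}
with the same uniformity.

\begin{theorem}[Unknown margins]\label{t:cop}
Assume Conditions~\ref{c:doa}, \ref{c:mix} and~\ref{c:smooth}. In both schemes, the
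following statements are equivalent:
\begin{itemize}
\item[\textup{(a)}] Condition~\ref{c:bias} holds;
\item[\textup{(b)}] $\Cb_n\weak\Cb$ in $\ell^\infty([0,1]^d\times A)$;
\item[\textup{(c)}] $\Cb_n$ converges weakly in that space to some process with
continuous paths.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{a:cop}. The earlier bias conditions are special cases
of Condition~\ref{c:bias}. Condition~3.4(a) of \citet{BS14} makes $\Delta_n$
equicontinuous in $\bu$. Their Condition~3.4(b), locally uniform convergence of the
partial derivatives of $C_r$, gives \eqref{eq:diffq} upon integration. The third
alternative in \citet{ZVB21} makes $\Delta_n$ the sum of an equicontinuous part and
a part that is H\"older continuous of some order $\eta$ with constant
$o(k^{\eta/2})$.

If $\Delta_n$ converges uniformly to a continuous function, then
Condition~\ref{c:bias} holds, and Slutsky's lemma gives the next statement.

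\begin{corollary}[Centering at the limit]
Assume Conditions~\ref{c:doa}, \ref{c:mix} and~\ref{c:smooth}. If
$\Delta_n\to\Delta$ uniformly and $\Delta$ is continuous, then
$\sqrt k\{\hat C_{n,\floor{ma}}(\bu)-C_\infty(\bu)\}$ converges weakly to
$\Cb+\Delta$ in $\ell^\infty([0,1]^d\times A)$.
\end{corollary}

\section{Examples}\label{sec:ex}

In this section, $d=2$ and $A=\{1\}$. The statements hold for both schemes and are
proved in Appendix~\ref{app:ex}.

\subsection{Regime switching}\label{s:switch}

For $s\in[0,1]$ and with $y_j=-\log u_j$, consider the extreme value copula
\[
  \Pi_s(\bu)=\exp\{-(1-s)(y_1+y_2)-s(y_1^2+y_2^2)^{1/2}\}.
\]
It interpolates between independence and a Gumbel--Hougaard copula. Let
$\omega_1,\omega_2,\ldots\ge0$ be summable and not all zero. Independently for every
$s\in\ZZ$ and $\ell\ge1$, lay down a Poisson number, with mean $\omega_\ell/\ell$, of
copies of the interval $[s,s+\ell)$. Put $\xi_t=1$ if $t$ is covered by an interval
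and $\xi_t=0$ otherwise. Given $\xi=(\xi_t)_t$, let the $\bX_t$ be independent with
distribution functions $\Pi_{\xi_t}$.

\begin{theorem}[Optimality of the mixing condition]\label{t:sharp}
Let $\varrho(h)$ be nonincreasing with limit zero, and let $m$ satisfy
Condition~\ref{c:mix}\textup{(i)}. Suppose that
$\sum_{1\le h\le\sqrt k}\varrho(hm)$ does not tend to zero. Then the weights
$\omega_\ell$ can be chosen such that $\alpha(h)\le\beta(h)\le\varrho(h)$ for all
$h\ge1$ and Conditions~\ref{c:doa}, \ref{c:smooth} and~\ref{c:bias} hold, but
neither $\Cb_n^\circ\weak\Cb^\circ$ nor $\Cb_n\weak\Cb$.
\end{theorem}

Hence, under the remaining conditions, the limit theorems hold for all series with
$\alpha\le\varrho$ \emph{if and only if} $\sum_{h\le\sqrt k}\varrho(hm)\to0$. The same
is true with $\beta$ in place of $\alpha$. They hold for all these series and all
block sizes in Condition~\ref{c:mix}(i) if and only if $\sum_h\varrho(h)<\infty$.
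Indeed, a divergent sum forces $\sum_h\varrho(hm)=\infty$ for each fixed $m$, so
Theorem~\ref{t:sharp} applies when $m_n$ grows slowly enough. Long sojourns in one
state are a familiar source of counterexamples to central limit theorems under
mixing; compare \citet{DMR94}.

\subsection{Rough copulas in the i.i.d.\ case}\label{s:rough}

Condition~\ref{c:bias} does not follow from the other assumptions, however the
block size is chosen.

\begin{proposition}\label{t:rough}
For every sequence $m$ satisfying Condition~\ref{c:mix}\textup{(i)}, there is an
i.i.d.\ series for which Condition~\ref{c:doa} holds with $C_\infty(\bu)=u_1u_2$
while Condition~\ref{c:bias} fails.
\end{proposition}

\section{Conclusion and discussion}\label{sec:concl}

The empirical copula of block maxima has its usual Gaussian limit under two
requirements. The strong mixing coefficients at the first $\sqrt k$ multiples of the
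block length must have a vanishing sum, and the scaled bias must not oscillate at
the scale $1/\sqrt k$. Absolute regularity does not enlarge the range of admissible
block sizes.

The two requirements are sharp in different senses. The bias condition is necessary
for each series satisfying the other assumptions. The mixing condition is necessary
for the class of all series with a given mixing rate; an individual series may
violate it through dependence that does not affect its extremes. Two questions are
not addressed here.
\begin{itemize}
\item[--] Without Condition~\ref{c:smooth}, the candidate limit may be
discontinuous. What is the exact bias condition for convergence in weaker metrics?
\item[--] Are resampling methods for $\Cb_n$ consistent under Condition~\ref{c:mix}?
\end{itemize}

\appendix

\section{Proofs for Section~\ref{sec:main}}\label{app:main}

\subsection{Proofs for Subsection~\ref{s:max}}\label{a:max}

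Here $|\cdot|$ denotes the Euclidean norm of a vector or the cardinality of a set,
and $\lesssim$ hides a constant depending only on $d$ and $D$. Fix $q$ and write
$\Lambda=\Lambda_q$ and $Pg=\E g(\zeta_0)$. The $b$th \emph{stretch} is
$(\zeta_i:(b-1)q<i\le bq)$. We use two theorems of Grothendieck, with non-optimal
constants; see \citet[Sections~1--5]{Pis12}.
\begin{itemize}
\item[(G1)] If a finite real matrix satisfies $|\sum c_{ij}s_it_j|\le1$ for all
$s_i,t_j\in[-1,1]$, then $|\sum c_{ij}\ip{x_i}{y_j}|\le2$ for all $x_i,y_j$ in the
unit ball of a real Hilbert space.
\item[(G2)] If $T$ is a bounded linear operator from $\mathcal C([0,1]^d)$ to a real
Hilbert space, there is a Borel probability measure $Q$ such that
$\|T\phi\|^2\le2\|T\|^2\int\phi^2\,dQ$ for all $\phi$.
\end{itemize}
The first lemma is the known covariance inequality in Hilbert spaces \citep{DP82}.

\begin{lemma}\label{l:cov}
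Let $\mathcal A$ and $\mathcal B$ be $\sigma$-fields with strong mixing coefficient
$\alpha$. Let $X$ and $Y$ be $\mathcal A$- and $\mathcal B$-measurable vectors in a
Euclidean space, with $|X|\le x$ and $|Y|\le y$. Then
\[
  |\E\ip XY-\ip{\E X}{\E Y}|\le8\alpha xy,\qquad
  \E|\E[Y\mid\mathcal A]-\E Y|\le8\alpha y .
\]
\end{lemma}

\begin{proof}
By approximation, assume that $X$ and $Y$ are constant on the cells of finite
partitions $(G_i)$ and $(H_j)$. Put $c_{ij}=\Pr(G_i\cap H_j)-\Pr(G_i)\Pr(H_j)$. The
scalar covariance inequality gives $|\sum c_{ij}s_it_j|\le4\alpha$ for
$s_i,t_j\in[-1,1]$, and (G1) yields the first claim. For the second, let $X$ be the
unit vector in the direction of $\E[Y\mid\mathcal A]-\E Y$.
\end{proof}

It follows that, for every bounded measurable map $\Phi$ from $\mathcal Z$ to a
Euclidean space,
\begin{equation}\label{eq:var}
  \E|S_q(\Phi)|^2\le16\,q\Lambda\sup|\Phi|^2 .
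\end{equation}
In particular, the seminorm $\sigma(g)=\{\E S_q(g)^2/(q\Lambda)\}^{1/2}$ on real
functions satisfies $\sigma(g)\le4\sup|g|$.

\begin{lemma}\label{l:fin}
Let $Z_1,\dots,Z_p$ be obtained by applying one measurable map, with values in a
Euclidean space, to the first $p$ stretches. Let $V$ be a finite subset of the unit
ball and let $0<c\le\rho$. Suppose that $|Z_b|\le\rho$, and that $|\ip{Z_b}v|\le c$
and $\E\ip{Z_b}v^2\le s^2$ for all $v\in V$. Then
\[
  \E\max_{v\in V}\Bigl|\sum_{b=1}^p\ip{Z_b-\E Z_b}v\Bigr|
  \le4c\log(2|V|)+\frac pc\{s^2+12\rho^2\alpha_\zeta(q)\}.
\]
\end{lemma}

\begin{proof}
Let $\E_b$ denote conditional expectation given $(\zeta_i:i\le(b-2)q)$. By
Lemma~\ref{l:cov}, replacing $\E Z_b$ by $\E_bZ_b$ costs at most
$8p\rho\,\alpha_\zeta(q)$. Let $\sum'$ run over the indices $b$ of one parity, and put
\[
  M_v=\sum\nolimits'\ip{Z_b-\E_bZ_b}v,\qquad W=\max_{v\in V}\sum\nolimits'\E_b\ip{Z_b}v^2 .
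\]
The terms of $M_v$ are martingale differences bounded by $2c$. Take $t=1/(2c)$. As
$e^x\le1+x+x^2$ for $|x|\le1$, successive conditioning gives
$\E\exp(\pm tM_v-t^2W)\le1$, as in \citet{Fre75}. Summing over $v$ and both signs and
applying Jensen's inequality, we get
\[
  \E\max_{v\in V}|M_v|\le2c\log(2|V|)+\E W/(2c).
\]
Since $\ip{Z_b}v^2=\ip{Z_b\otimes Z_b}{v\otimes v}$, we have, for all $v\in V$,
\[
  \E_b\ip{Z_b}v^2\le s^2+|\E_b(Z_b\otimes Z_b)-\E(Z_b\otimes Z_b)|.
\]
By Lemma~\ref{l:cov}, the last term has mean at most $8\rho^2\alpha_\zeta(q)$. Add the
bounds for the two parities and use $\rho\le\rho^2/c$.
\end{proof}

The next lemma provides the brackets. The dyadic decomposition in its proof is the
one of the Rademacher--Menshov theorem. That decomposition, and partitions adapted
to the variance, also occur in \citet[Chapter~7]{Rio00}.

\begin{lemma}\label{l:br}
For each integer $l\ge0$, there is a finite class $\Gc_l\subset\Fc$ with
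$\log|\Gc_l|\lesssim l+1$ and the following properties.
\begin{itemize}
\item[\textup{(a)}] For every $f\in\Fc$, there are $f_l^-,f_l^+\in\Gc_l$ such that
\[
  f_l^-\le f\le f_l^+,\qquad P(f_l^+-f_l^-)\lesssim4^{-l},\qquad
  \sigma(f-f_l^\pm)\lesssim2^{-l}.
\]
\item[\textup{(b)}] There is a measurable map $\Phi_l$ from $\mathcal Z$ to a
Euclidean space, with $|\Phi_l|\lesssim(l+1)^{2d+1}$, such that every member of
$\Gc_l$ has the form $\ip{\Phi_l}v$ with $|v|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: a grid of block lengths.} Suppose that $z_t,\dots,z_{t+r-1}\in O$ and
$z_{t+r}\notin O$. Two indices $t$ with this property are more than $r\ge w$ apart.
Hence
\begin{equation}\label{eq:lip}
  0\le f_{r,O}-f_{r+1,O}\le1/w\qquad(w\le r<R).
\end{equation}
Choose $\Rc\subset\{w,\dots,R\}$ with $|\Rc|\lesssim4^l$ such that every
$r\in\{w,\dots,R\}$ satisfies $r^-\le r\le r^+$ for some $r^\pm\in\Rc$ with
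$r^+-r^-\le4^{-l}w$. If $w<4^l$, take all the integers in the range.

\emph{Step 2: a grid of orthants.} For $r\in\Rc$ and a bounded Borel function $\phi$
on $[0,1]^d$, let
$f_{r,\phi}(z)=w^{-1}\sum_{t=1}^w\phi\{\max(z_t,\dots,z_{t+r-1})\}$. Then
$Pf_{r,\phi}=\int\phi\,dP_r$ for a probability measure $P_r$. By \eqref{eq:var}, the
operator $\phi\mapsto(q\Lambda)^{-1/2}S_q(f_{r,\phi})$ into $L^2$ has norm at most
$4$. By (G2), there is a probability measure $Q_r$ with
\[
  \sigma(f_{r,\phi})^2\le32\int\phi^2\,dQ_r
\]
for continuous $\phi$. By bounded pointwise approximation, this extends to
differences of indicators of orthants.

The measure $\nu=\sum_{r\in\Rc}(P_r+Q_r)$ has mass $\lesssim4^l$. On each coordinate
axis, use quantiles of the corresponding margin of $\nu$ to choose $\lesssim16^l$
points, including $0$ and $1$, such that the open intervals between neighbours have
marginal mass at most $4^{-l}$. A \emph{grid orthant} is a product of sets $[0,x]$ or
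$[0,x)$ whose endpoints $x$ are among these points. Every orthant $O$ lies between
grid orthants $O^-\subset O\subset O^+$ with $\nu(O^+\setminus O^-)\le d\,4^{-l}$.

Let $\Gc_l$ consist of the $f_{r,O}$ with $r\in\Rc$ and $O$ a grid orthant. For an
arbitrary $f=f_{r,O}$, put $f_l^-=f_{r^+,O^-}$ and $f_l^+=f_{r^-,O^+}$. In
\[
  f-f_l^-=(f_{r,O}-f_{r^+,O})+(f_{r^+,O}-f_{r^+,O^-}),
\]
the first term lies in $[0,4^{-l}]$ by \eqref{eq:lip}. The second is nonnegative, has
mean at most $d\,4^{-l}$, and has $\sigma^2\le32d\,4^{-l}$. The same argument applies
to $f_l^+-f$. This proves (a).

\emph{Step 3: the map $\Phi_l$.} A totally ordered set with at most $2^{\Gamma-1}$
elements has $\Gamma$ dyadic partitions into intervals, and each initial segment is a
disjoint union of at most $\Gamma$ of their cells. With $\Gamma\lesssim l+1$, apply
this to $\Rc$ and, on each axis, to the ordered list of grid points and open
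intervals between them. Cells of different partitions are counted separately. Taking
products gives $\Gamma^d$ partitions of $[0,1]^d$ into boxes, such that each grid
orthant $O$ is the disjoint union of a family $\mathcal B(O)$ of at most $\Gamma^d$ of
these boxes.

Fix $z\in\mathcal Z$. For boxes $B$ and $B'$, define
\begin{align*}
  I_B&=\{t:1\le t\le w,\ \max(z_t,\dots,z_w)\in B\},\\
  I'_{B'}&=\{t:w\le t<w+R,\ \max(z_w,\dots,z_t)\in B'\},\\
  g_{B,B'}(r)&=w^{-1}|(I_B+r-1)\cap I'_{B'}| .
\end{align*}
Every window occurring in $f_{r,O}$ contains the index $w$. Therefore
\[
  f_{r,O}(z)=\sum_{B,B'\in\mathcal B(O)}g_{B,B'}(r)
\]
for grid orthants $O$. Running maxima are monotone, so $I_B$ and $I'_{B'}$ are
intervals of integers. Consequently $g_{B,B'}$ is unimodal, with maximum at most
$w^{-1}(|I_B||I'_{B'}|)^{1/2}$.

For $r\in\Rc$, let $\nabla g_{B,B'}(r)$ be $g_{B,B'}(r)$ minus the value at the
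predecessor of $r$ in $\Rc$, or minus zero if there is none. By unimodality,
$\sum_{r\in\Rc}|\nabla g_{B,B'}(r)|\le2w^{-1}(|I_B||I'_{B'}|)^{1/2}$. Let $\Psi(z)$
have the coordinates $\sum_{r\in E}\nabla g_{B,B'}(r)$, indexed by all boxes $B,B'$ and
all dyadic cells $E$ of $\Rc$. Then
\[
  |\Psi(z)|^2\le\frac{4\Gamma}{w^2}\sum_B|I_B|\sum_{B'}|I'_{B'}|
  =\frac{4\Gamma}{w^2}\cdot\Gamma^dw\cdot\Gamma^dR\le4D\,\Gamma^{2d+1}.
\]
Each member of $\Gc_l$ is the sum of a fixed set of at most $\Gamma^{2d+1}$
coordinates of $\Psi$. So (b) holds with $\Phi_l=\Gamma^{d+1/2}\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:max}]
Put $\pi f=f_J^-$ and $p=\floor{N/q}$. Replacing $N$ by $pq$ costs at most $q$. Let
$Y_b(g)$ be the sum of $g(\zeta_i)-Pg$ over the $b$th stretch. Let $\Dc_l$ consist of
all the functions $f_l^+-f_l^-$ and, if $l\ge1$, all the functions $f_l^--f_{l-1}^-$.
By Lemma~\ref{l:br}, $\log(2|\Dc_l|)\lesssim l+1$, and every $g\in\Dc_l$ satisfies
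\[
  |g|\le1,\qquad\sigma(g)\lesssim2^{-l},\qquad g=\ip{\Theta_l}{v_g}\ \text{ with }|v_g|\le1.
\]
Here $\Theta_l=2(\Phi_l,\Phi_{l-1})$ and $\Phi_{-1}=0$, so that
$|\Theta_l|\lesssim2^{l/4}$.

\emph{Truncation.} Fix $J'>J$. Let $\kappa_b$ be the largest $l\in\{J,\dots,J'\}$ such
that
\[
  |Y_b(\Theta_i)|\le2^{-i/2}q\qquad\text{for all }J<i\le l .
\]
It is a function of the $b$th stretch and does not depend on $f$. By Markov's
inequality and \eqref{eq:var},
\begin{equation}\label{eq:bad}
  \Pr(\kappa_b<l)\lesssim\sum_{J<i\le l}\frac{2^{i/2}q\Lambda}{2^{-i}q^2}
  \lesssim2^{3l/2}\frac\Lambda q\qquad(l\le J').
\end{equation}

\emph{Chaining.} For every $f\in\Fc$,
\[
  Y_b(f-f_J^-)=\sum_{l=J+1}^{J'}I(\kappa_b\ge l)\,Y_b(f_l^--f_{l-1}^-)
  +\sum_{l=J}^{J'}I(\kappa_b=l)\,Y_b(f-f_l^-).
\]
With $g=f_l^+-f_l^-$, the bounds $0\le f-f_l^-\le g$ imply
$|Y_b(f-f_l^-)|\le Y_b(g)+2q\,Pg$. Hence
\begin{align}
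  \sup_f|S_{pq}(f-\pi f)|\lesssim{}&
  \sum_{l=J+1}^{J'}\max_{g\in\Dc_l}\Bigl|\sum_{b=1}^pI(\kappa_b\ge l)Y_b(g)\Bigr|
  +\sum_{l=J}^{J'}\max_{g\in\Dc_l}\Bigl|\sum_{b=1}^pI(\kappa_b=l)Y_b(g)\Bigr|\notag\\
  &+q\sum_{l=J}^{J'}4^{-l}\sum_{b=1}^pI(\kappa_b=l).\label{eq:chain}
\end{align}
By \eqref{eq:bad}, the last line has mean $\lesssim2^{-J/2}p\Lambda+4^{-J'}N$.

Consider one of the maxima in \eqref{eq:chain}, at level $l$, and call its event
$G_b$. By \eqref{eq:bad}, either $G_b$ or its complement has probability
$\lesssim2^{3l/2}\Lambda/q$; note that $\{\kappa_b=J'\}=\{\kappa_b\ge J'\}$. As
$\E Y_b(g)=0$, the Cauchy--Schwarz inequality gives in either case
\[
  |\E[I(G_b)Y_b(g)]|\lesssim2^{-l}(q\Lambda)^{1/2}\cdot2^{3l/4}(\Lambda/q)^{1/2}
  =2^{-l/4}\Lambda .
\]
Centering the summands in all the maxima therefore costs $\lesssim2^{-J/4}p\Lambda$.

To the centered maximum, apply Lemma~\ref{l:fin} with $Z_b=I(G_b)Y_b(\Theta_l)$,
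$V=\{v_g:g\in\Dc_l\}$ and $s^2\lesssim4^{-l}q\Lambda$. If $l>J$, then $\kappa_b\ge l$
on $G_b$, so we may take $c=\rho=2^{-l/2}q$. The resulting bound is
\[
  \lesssim(l+1)2^{-l/2}q+2^{-3l/2}p\Lambda+2^{-l/2}N\alpha_\zeta(q).
\]
If $l=J$, take $c=2q$ and $\rho\lesssim2^{J/4}q$. The resulting bound is
\[
  \lesssim(J+1)q+4^{-J}p\Lambda+2^{J/2}N\alpha_\zeta(q).
\]
Sum over $l$, use $p\le N/q$, and let $J'\to\infty$.
\end{proof}

We now turn to triangular arrays. The sequence $(\zeta_i)$ and the integers $w$, $R$
and $N$ may depend on $n$, while $d$ and $D$ are fixed. Write $\alpha_n$ for
$\alpha_\zeta$.

\begin{lemma}\label{l:array}
Suppose that $N\to\infty$ and
\begin{equation}\label{eq:M}
  \lim_{H\to\infty}\limsup_{n\to\infty}\sum_{H\le h\le\sqrt N}\alpha_n(h)=0 .
\end{equation}
\begin{itemize}
\item[\textup{(a)}] We have
\[
  \lim_{\delta\downarrow0}\limsup_{n\to\infty}N^{-1/2}
  \E\sup\{|S_N(f-g)|:f,g\in\Fc,\ P|f-g|\le\delta\}=0.
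\]
\item[\textup{(b)}] Let $g_n$ be uniformly bounded measurable functions. Suppose that,
for each large $H$, the sum $\sum_{|h|\le H}\Cov\{g_n(\zeta_0),g_n(\zeta_h)\}$ has a
limit $s_H$, and that $s_H\to s^2$. Then $N^{-1/2}S_N(g_n)$ is asymptotically normal
with mean zero and variance $s^2\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:M}, $\Lambda_q$ is bounded uniformly in $n$ and $q\le\sqrt N$. Since
$q\alpha_n(q)\le2\sum_{q/2\le h\le q}\alpha_n(h)$, we also have
\begin{equation}\label{eq:small}
  \sqrt N\,\alpha_n(\floor{\eps\sqrt N})\to0\qquad(0<\eps\le1).
\end{equation}

(a) Let $P|f-g|\le\delta$. The covariance of $(f-g)(\zeta_i)$ at lag $h\ge1$ is
$\lesssim\min\{\delta,\alpha_n(h)\}$ in absolute value. Lemma~\ref{l:fin} in dimension
one, with $c=\rho=2q$, thus gives
\[
  \E|S_N(f-g)|\lesssim q+\frac Nq\Bigl[\delta+\sum_{h=1}^q\min\{\delta,\alpha_n(h)\}\Bigr]
  +N\alpha_n(q).
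\]
Take $q=\floor{\eps\sqrt N}$, and let first $n\to\infty$, then $\delta\downarrow0$, and
then $\eps\downarrow0$. By \eqref{eq:M} and \eqref{eq:small},
\begin{equation}\label{eq:pair}
  \lim_{\delta\downarrow0}\limsup_{n\to\infty}\sup_{P|f-g|\le\delta}N^{-1/2}\E|S_N(f-g)|=0 .
\end{equation}
Next, fix $J$ and apply Theorem~\ref{t:max} with $q=\floor{2^{-J/8}\sqrt N}$. By
\eqref{eq:small},
\[
  \limsup_{n\to\infty}N^{-1/2}\E\sup_f|S_N(f-\pi f)|\le K'(J+1)2^{-J/8},
\]
where $K'$ does not depend on $J$. Among the pairs $(f,g)$ with $P|f-g|\le\delta$,
select one pair $(f',g')$ for each value of $(\pi f,\pi g)$ that occurs. At most
$e^{2K(J+1)}$ pairs are selected, and the supremum in (a) is bounded by
\[
  4\sup_f|S_N(f-\pi f)|+\sum_{(f',g')}|S_N(f'-g')|.
\]
Apply \eqref{eq:pair} and then let $J\to\infty$.

(b) By \eqref{eq:M} and the covariance inequality, $\E S_q(g_n)^2/q\to s^2$ whenever
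$q\to\infty$ and $q\le\sqrt N$. By \eqref{eq:small} and a diagonal argument, we can
choose $q\to\infty$ with $q=o(\sqrt N)$ and $\sqrt N\alpha_n(q)\to0$. Choose $q'$ with
$q=o(q')$ and $q'=o(\sqrt N)$. Up to a negligible remainder, split $N^{-1/2}S_N(g_n)$
into sums over alternating intervals of lengths $q'$ and $q$.

Let $W_1,W_2,\dots$ be the long sums. There are at most $N/q'$ of them, and each is
bounded by $O(q'/\sqrt N)=o(1)$. For $t\in\RR$, telescoping and the covariance
inequality give
\[
  \Bigl|\E\prod_be^{\mathrm itW_b}-\prod_b\E e^{\mathrm itW_b}\Bigr|
  \le\sum_b\Bigl|\Cov\Bigl(\prod_{b'<b}e^{\mathrm itW_{b'}},\,e^{\mathrm itW_b}-1\Bigr)\Bigr|
  =O\{\sqrt N\alpha_n(q)\},
\]
where the covariance is taken without complex conjugation. So the long sums may be
treated as independent, and Lindeberg's theorem gives the stated limit for their
total. The same argument shows that the total of the short sums tends to zero, as
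their variances add up to $O(q/q')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{t:donsker}]
Map $\RR$ increasingly onto $(0,1)$ in each coordinate, and take $w=R=1$, $N=n$ and
$\zeta_i=\bX_i$. Then \eqref{eq:M} holds, and $\Fc$ is totally bounded in $L^1(P)$.
Lemma~\ref{l:array} gives asymptotic equicontinuity and, by the Cram\'er--Wold device,
convergence of the finite-dimensional distributions. Conclude by Theorems~1.5.4
and~1.5.7 of \citet{VW96}.
\end{proof}

\subsection{Proofs for Subsection~\ref{s:emp}}\label{a:emp}

Condition~\ref{c:mix} and monotonicity imply $\alpha(h)\to0$. The next lemma collects
standard facts about maxima. Its use for computing the covariance follows
\citet{ZVB21}. Thresholds may have infinite coordinates, so the margins are covered
too.

\begin{lemma}\label{l:max}
Suppose that $\alpha(h)\to0$.
\begin{itemize}
\item[\textup{(a)}] If $r\le r'$, then $0\le F_r-F_{r'}\le(r'-r)/r$.
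\item[\textup{(b)}] For a fixed number of disjoint intervals of integers $I_i$ whose
lengths tend to infinity, and uniformly in the thresholds $\bx_i$,
\[
  \Pr(\bX_t\le\bx_i\text{ for all $i$ and all }t\in I_i)-\prod_iF_{|I_i|}(\bx_i)\to0.
\]
\item[\textup{(c)}] If $m\to\infty$ and $r/m\to s\in(0,\infty)$, then $F_r-F_m^s\to0$
uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
The events $\{\bm M_{r,t}\le\bx,\ \bX_{t+r}\not\le\bx\}$, $t=1,\dots,r$, are disjoint,
and each has probability $F_r(\bx)-F_{r+1}(\bx)$. This gives (a).

For (b), remove the last $\ell$ points of each interval, with $\ell$ fixed. By (a),
both terms change by $o(1)$. Their difference is then $O(\alpha(\ell))$, and $\ell$ is
arbitrary.

For (c), suppose first that $s=i'/i$ with positive integers $i,i'$. By (a) and (b), both
$F_m-F_{\floor{m/i}}^{\,i}$ and $F_r-F_{\floor{m/i}}^{\,i'}$ tend to zero uniformly,
which gives the claim. The general case follows from (a) and the continuity of
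$s\mapsto y^s$ on $(0,\infty)$, which is uniform in $y\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:emp}]
\emph{Disjoint blocks.} Apply Lemma~\ref{l:array} with $w=R=1$, $N=k$ and
$\zeta_i=\bU_{m,(i-1)m+1}$. As $\alpha_n(h)\le\alpha((h-1)m)$ for $h\ge2$,
Condition~\ref{c:mix} implies \eqref{eq:M}. The margins of $\zeta_i$ are uniform, so
part (a) gives asymptotic equicontinuity for the Euclidean metric. The covariance of
$I(\zeta_0\le\bu)$ and $I(\zeta_h\le\bv)$ tends to $\gamma(\bu,\bv)$ for $h=0$, and to
zero for $h\ne0$ by Lemma~\ref{l:max}(b). Part (b) then gives convergence of the
finite-dimensional distributions. The claim follows from Theorems~1.5.4 and~1.5.7 and
Addendum~1.5.8 of \citet{VW96}.

\emph{Sliding blocks.} After a strictly increasing transformation of the coordinates,
we may assume that $\bX_t\in(0,1)^d$. Take $w=\floor{ma_\wedge}$, $R=\floor{ma_\vee}$,
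$N=\floor{n/w}$ and $\zeta_i=(\bX_{(i-1)w+1},\dots,\bX_{iw+R-1})$. There are constants
$c>0$ and $H_0\ge1/c$ such that, for large $n$,
\[
  \alpha_n(h)\le\alpha((h-1)w-R)\le\alpha(\floor{ch}m)\qquad(h\ge H_0).
\]
The map $h\mapsto\floor{ch}$ takes each value a bounded number of times, and $N=O(k)$.
As $\alpha$ is nonincreasing, $\sum_{H_0\le h\le\sqrt N}\alpha_n(h)$ is at most a
constant multiple of $\sum_{h\le\sqrt k}\alpha(hm)$. So \eqref{eq:M} holds.

For $r=\floor{ma}$, let $f_{\bu,a}=f_{r,O}$ with
$O=\{\bx\in[0,1]^d:F_{r,j}(x_j)\le u_j\text{ for all }j\}$. Then $wS_N(f_{\bu,a})$ is the
sum of $I(\bU_{r,t}\le\bu)-C_r(\bu)$ over $1\le t\le Nw$. Hence, uniformly in $(\bu,a)$,
\begin{equation}\label{eq:slide}
  \Cb_n^\circ(\bu,a)=\{\sqrt{a_\wedge}+o(1)\}\,N^{-1/2}S_N(f_{\bu,a})+O(k^{-1/2}).
\end{equation}
It therefore suffices to prove the claim for the process
$(a_\wedge/N)^{1/2}S_N(f_{\bu,a})$.

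Let $r'=\floor{ma'}$, and choose $\bx$ and $\by$ with $F_{r,j}(x_j)=u_j$ and
$F_{r',j}(y_j)=v_j$. If $r\le r'$, compare both $\{M_{r,1,j}\le x_j\}$ and
$\{M_{r',1,j}\le y_j\}$ with $\{M_{r',1,j}\le x_j\}$. Lemma~\ref{l:max}(a) yields
\[
  P|f_{\bu,a}-f_{\bv,a'}|\le\sum_{j=1}^d|u_j-v_j|+2d\,\frac{r'-r}r .
\]
Asymptotic equicontinuity now follows from Lemma~\ref{l:array}(a).

It remains to identify the covariance. By Lemma~\ref{l:max}(c),
$F_{m,j}(x_j)\to u_j^{1/a}$ and $F_{m,j}(y_j)\to v_j^{1/a'}$. So $F_m(\bx)$, $F_m(\by)$
and $F_m(\bx\wedge\by)$ tend to the values of $C_\infty$ at $\bu^{1/a}$, $\bv^{1/a'}$ and
$\bu^{1/a}\wedge\bv^{1/a'}$. Since $F_r(\bx)\to C_\infty(\bu)$, we also recover
max-stability:
\begin{equation}\label{eq:maxstable}
  C_\infty(\bu^{1/a})^a=C_\infty(\bu)\qquad(a>0).
\end{equation}
Let $c_n(t)=\Cov\{I(\bU_{r,1}\le\bu),I(\bU_{r',1+t}\le\bv)\}$. For $t=\floor{sm}$, the
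endpoints of the two windows cut their union into at most three intervals. For all but
finitely many $s$, these have lengths of the order $m$. By Lemma~\ref{l:max}(b),(c) and
\eqref{eq:maxstable}, $c_n(\floor{sm})$ then tends to the integrand in \eqref{eq:cov} if
$-a'<s<a$, and to zero otherwise. Finally,
\[
  \sum_{|h|\le H}\Cov\{f_{\bu,a}(\zeta_0),f_{\bv,a'}(\zeta_h)\}
  =\frac1w\sum_{t\in\ZZ}\chi(t)\,c_n(t),
\]
with weights $\chi(t)\in[0,1]$ that equal $1$ for $|t|\le Hw$ and $0$ for
$|t|\ge(H+1)w$. For $H>a_\vee/a_\wedge$, dominated convergence shows that this tends to
\eqref{eq:cov} divided by $a_\wedge$. Lemma~\ref{l:array}(b) and the Cram\'er--Wold device
complete the proof.
\end{proof}

\subsection{Proofs for Subsection~\ref{s:cop}}\label{a:cop}

Assume Conditions~\ref{c:doa}, \ref{c:mix} and~\ref{c:smooth}. Put
$\bZ_n(\bu,a)=(\Cb_n^\circ(\bu^{(j)},a))_{j=1}^d$, and define $\bZ(\bu,a)$ from
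$\Cb^\circ$ in the same way.

\begin{lemma}\label{l:rep}
Uniformly in $(\bu,a)$, with $r=\floor{ma}$,
\[
  \Cb_n(\bu,a)=\Cb_n^\circ(\bu,a)
  +\sqrt k\bigl\{C_r\bigl(\bu-\bZ_n(\bu,a)/\sqrt k\bigr)-C_r(\bu)\bigr\}+o_p(1).
\]
\end{lemma}

\begin{proof}
Let $G_j$ be the $j$th margin of $\hat C_{n,r}^\circ$. Almost surely,
$\hat U_{r,t,j}=G_j(U_{r,t,j})$. Put $v_j=\sup\{v\in[0,1]:G_j(v)\le u_j\}$ and
$v_j'=v_j-1/k$. Whether or not there are ties,
\[
  G_j(v_j')\le u_j\le G_j(v_j),\qquad
  \hat C^\circ_{n,r}(\bv')\le\hat C_{n,r}(\bu)\le\hat C^\circ_{n,r}(\bv).
\]
By Theorem~\ref{t:emp} and the Lipschitz property of $C_r$, the outer terms in each
chain differ by $o_p(k^{-1/2})$, uniformly. The first chain thus gives
$\sqrt k(\bu-\bv)=\bZ_n(\bv,a)+o_p(1)$, and in particular $\bv-\bu=o_p(1)$. The second
gives $\Cb_n(\bu,a)=\Cb_n^\circ(\bv,a)+\sqrt k\{C_r(\bv)-C_r(\bu)\}+o_p(1)$. By asymptotic
equicontinuity, $\bv$ may be replaced by $\bu$ in $\bZ_n$ and $\Cb_n^\circ$. The Lipschitz
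property then yields the claim.
\end{proof}

For $\bu\in[0,1]^d$, let $\mathcal I=\{j:0<u_j<1\}$, and let $E_{\bu}$ be the span of the
vectors $\be_j$ with $j\in\mathcal I$.

\begin{lemma}\label{l:supp}
The support of the law of $\bZ(\bu,a)$ is $E_{\bu}$.
\end{lemma}

\begin{proof}
The coordinates outside $\mathcal I$ vanish. We show that the others have a positive
definite covariance matrix. Let $\bU$ have distribution function $C_\infty$, and suppose
that $\sum_{i\in\mathcal I}c_iI(U_i\le u_i)=c_0$ almost surely. For $j\in\mathcal I$,
multiply by $I(U_j\le t)$ and take expectations:
\[
  c_j\min(t,u_j)+\sum_{i\in\mathcal I\setminus\{j\}}c_i\Pr(U_i\le u_i,U_j\le t)=c_0t .
\]
By Condition~\ref{c:smooth}, all terms except the first are differentiable at $t=u_j$.
Hence $c_j=0$. So the matrix $(\gamma(\bu^{(i)},\bu^{(j)}))_{i,j\in\mathcal I}$ is positive
definite, which settles the case of disjoint blocks. For sliding blocks, \eqref{eq:cov}
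and \eqref{eq:maxstable} give the entries
\[
  2a\int_0^1(u_iu_j)^{1-\tau}\,\gamma\bigl((\bu^\tau)^{(i)},(\bu^\tau)^{(j)}\bigr)\,d\tau .
\]
By the first case, the integrand is a positive definite matrix for each $\tau>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cop}]
\emph{(a) implies (b).} The boundary is handled as in \citet{Seg12}. Both sides of
\eqref{eq:diffq} are $1$-Lipschitz in $x$, so the convergence is also uniform over bounded
sets of $x$. In Lemma~\ref{l:rep}, pass from $\bu$ to $\bu-\bZ_n/\sqrt k$ one coordinate at
a time. Intermediate points may be projected onto $[0,1]^d$ without changing $C_r$. Recall
that $\sup|\bZ_n|=O_p(1)$.

If $u_j\in[\delta,1-\delta]$, the $j$th scaled increment equals
$-\dot C_{\infty,j}(\bu)Z_{n,j}(\bu,a)+o_p(1)$, uniformly. This follows from
\eqref{eq:diffq} and the uniform continuity of $\dot C_{\infty,j}$ on that set. If
$u_j\notin[\delta,1-\delta]$, both the increment and $\dot C_{\infty,j}Z_{n,j}$ are bounded
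by $|Z_{n,j}|$ in absolute value. By Theorem~\ref{t:emp}, the supremum of $|Z_{n,j}|$ over
these points tends to zero in probability as $n\to\infty$ and then $\delta\downarrow0$.
Hence $\Cb_n=\Cb_n^\circ-\sum_j\dot C_{\infty,j}Z_{n,j}+o_p(1)$ uniformly, and the continuous
mapping theorem gives (b).

\emph{(b) implies (c)}, because $\Cb$ has continuous paths.

\emph{(c) implies (a).} By Prohorov's theorem \citep[Theorem~1.3.9 and
Lemmas~1.4.3--1.4.4]{VW96}, every subsequence has a further subsequence along which
$(\Cb_n^\circ,\Cb_n)\weak(\Cb^\circ,\mathbb D)$, where $\mathbb D$ has continuous paths. It
suffices to prove \eqref{eq:diffq} along such a subsequence.

Let $(\bu_n,a_n)\to(\bu,a)$ in $[0,1]^d\times A$ and let $r=\floor{ma_n}$. The functions
\[
  \phi_n(\bx)=\sqrt k\{C_r(\bu_n+\bx/\sqrt k)-C_r(\bu_n)\},\qquad\bx\in\RR^d,
\]
vanish at the origin and are uniformly Lipschitz. So they are relatively compact for
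locally uniform convergence. Let $\phi$ be a limit point. For $\bx\in E_{\bu}$, the point
$\bu_n+\bx/\sqrt k$ eventually lies in $[0,1]^d$. At this point and at $a_n$,
Lemma~\ref{l:rep} reads $\Cb_n-\Cb_n^\circ=\phi_n(\bx-\bZ_n)-\phi_n(\bx)+o_p(1)$. Pass to the
limit, using the continuity of the limiting paths. With $\bZ=\bZ(\bu,a)$, we obtain
\begin{equation}\label{eq:cauchy}
  \mathbb D(\bu,a)-\Cb^\circ(\bu,a)=\phi(\bx-\bZ)-\phi(\bx)\qquad\text{almost surely}.
\end{equation}
The left-hand side does not depend on $\bx$. Hence $\phi(\bx-\bZ)=\phi(\bx)+\phi(-\bZ)$
almost surely. By Lemma~\ref{l:supp} and continuity, $\phi$ is additive on $E_{\bu}$ and
therefore linear there: $\phi(\bx)=\sum_{j\in\mathcal I}c_jx_j$. Now \eqref{eq:cauchy} becomes
\[
  \mathbb D(\bu,a)-\Cb^\circ(\bu,a)=-\sum_{j\in\mathcal I}c_jZ_j .
\]
By Lemma~\ref{l:supp}, this determines the coefficients $c_j=c_j(\bu,a)$. They depend neither
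on the sequence $(\bu_n,a_n)$ nor on the limit point $\phi$.

We have shown that the left-hand side of \eqref{eq:diffq}, evaluated along any sequence
$(\bu_n,a_n)\to(\bu,a)$ with $0<u_j<1$, tends to $x\,c_j(\bu,a)$. Such continuous convergence
implies that $c_j$ is continuous and that the convergence is uniform on compact sets. Take
$x=1$ and integrate with respect to $u_j$ over $[s,t]\subset(0,1)$. As $C_r\to C_\infty$
uniformly, we get
\[
  C_\infty(\bu)\big|_{u_j=s}^{u_j=t}=\int_s^tc_j(\bu,a)\,du_j .
\]
Thus $c_j=\dot C_{\infty,j}$, and \eqref{eq:diffq} follows.
\end{proof}

\section{Proofs for Section~\ref{sec:ex}}\label{app:ex}

We drop the argument $a=1$ from the notation.

\subsection{Proofs for Subsection~\ref{s:switch}}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
\emph{Step 1: the weights.} Put $L_n=m\floor{\sqrt k}$. Choose $c>0$ and an infinite set $\Nc$
of sample sizes on which $\sum_{h\le\sqrt k}\varrho(hm)\ge c$. Thin it out so that $L_n<L_{n'}$
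and $\varrho(L_{n'})\le\varrho(L_n)/2$ whenever $n<n'$ are in $\Nc$. Define
\[
  6\,\omega_\ell=\varrho(\ell)-\varrho(\ell+1)+\varrho(\ell)\,I(\ell=L_n\text{ for some }n\in\Nc).
\]
Then $\sum_{\ell\ge h}\omega_\ell\le\varrho(h)/2$. For $n\in\Nc$, summation by parts gives
\begin{equation}\label{eq:Vn}
  V_n:=\sum_{\ell\le L_n}\ell\,\omega_\ell\ge\frac16\sum_{h\le L_n}\varrho(h)\ge\frac{cm}6 .
\end{equation}

\emph{Step 2: the conditions hold.} The expected number of intervals containing both $0$ and
$h$ is $\sum_{\ell>h}(\ell-h)\omega_\ell/\ell\le\varrho(h)/2$. Replace this family of intervals
by an independent copy. This produces a copy of $(\bX_t)_{t\ge h}$ that is independent of
$(\bX_t)_{t\le0}$ and agrees with the original unless one of the two families is nonempty.
Hence $\beta(h)\le\varrho(h)$. The same argument applies to $\xi$, which is therefore ergodic.

Let $\vartheta=\Pr(\xi_0=1)\in(0,1)$ and $\bar\xi_t=m^{-1}\sum_{s=t}^{t+m-1}\xi_s$. Each
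component series of $(\bX_t)_t$ is i.i.d.\ uniform, also conditionally on $\xi$. By
max-stability,
\[
  \Pr(\bU_{m,t}\le\bu\mid\xi)=\prod_{s=t}^{t+m-1}\Pi_{\xi_s}(\bu)^{1/m}=\Pi_{\bar\xi_t}(\bu).
\]
So $C_m=\E\Pi_{\bar\xi_1}\to\Pi_\vartheta=C_\infty$. The derivative
$\partial\Pi_s(\bu)/\partial u_j$ is bounded and jointly continuous in $(s,\bu)$ for $0<u_j<1$.
This gives Condition~\ref{c:smooth}. It also gives
$\partial C_m/\partial u_j\to\dot C_{\infty,j}$ uniformly for $u_j\in[\delta,1-\delta]$, and
hence \eqref{eq:diffq}.

\emph{Step 3: reduction to the regimes.} Suppose that $\Cb_n^\circ\weak\Cb^\circ$ or
$\Cb_n\weak\Cb$, and fix $\bu=(1/2,1/2)$. We claim that
\begin{equation}\label{eq:Yn}
  Y_n:=\Cb_n^\circ(\bu)-\sum_{j=1}^2\dot C_{\infty,j}(\bu)\,\Cb_n^\circ(\bu^{(j)})\weak\Cb(\bu).
\end{equation}
In the first case this is clear. In the second, let $\hat\bu=\bu+\bZ_n(\bu)/\sqrt k$ be the
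vector of the margins of $\hat C^\circ_{n,m}$ at $\bu$. Almost surely,
$\hat C^\circ_{n,m}(\bu)=\hat C_{n,m}(\hat\bu)$, that is,
\[
  \Cb_n^\circ(\bu)=\Cb_n(\hat\bu)+\sqrt k\{C_m(\hat\bu)-C_m(\bu)\}.
\]
The coordinates of $\bZ_n(\bu)$ have bounded variances, because the component series are i.i.d.
Now \eqref{eq:diffq} and the asymptotic equicontinuity of $\Cb_n$ give $Y_n=\Cb_n(\bu)+o_p(1)$,
and \eqref{eq:Yn} follows.

Let $\tau^2$ be the variance of $\Cb(\bu)$, and put
\[
  H_n(\xi)=\E[Y_n\mid\xi]=\sqrt k\Bigl\{\frac1{|T_m|}\sum_{t\in T_m}\Pi_{\bar\xi_t}(\bu)-C_m(\bu)\Bigr\}.
\]
Given $\xi$, blocks that do not overlap are independent. For overlapping blocks,
$\Pr(\bU_{m,t}\le\bv,\bU_{m,t'}\le\bv'\mid\xi)$ is a product of at most three factors
$\prod_{s\in G}\Pi_{\xi_s}(\cdot)^{1/m}$, evaluated at $\bv$, $\bv\wedge\bv'$ and $\bv'$, over
intervals $G$ of length at most $m$. By the ergodic theorem, each factor differs from
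$C_\infty(\cdot)^{|G|/m}$ by $o(1)$ in $L^1$, uniformly in $G$. There are $O(|T_m|^2/k)$
overlapping pairs of blocks. Summing over them shows that the conditional variance of $Y_n$
tends to $\tau^2$ in probability.

Group the terms of $Y_n-H_n(\xi)$ according to $\lceil t/m\rceil$. Given $\xi$, this yields
$O(k)$ centered, $1$-dependent variables, each bounded by $O(k^{-1/2})$. Delete every
$\lceil k^{1/4}\rceil$th of them. The deleted part has conditional variance $O(k^{-1/4})$, and
the rest is a sum of conditionally independent variables bounded by $O(k^{-1/4})$. Lindeberg's
theorem, applied conditionally, gives
\[
  \E e^{\mathrm itY_n}=e^{-t^2\tau^2/2}\,\E e^{\mathrm itH_n(\xi)}+o(1)\qquad(t\in\RR).
\]
By \eqref{eq:Yn}, it follows that $H_n(\xi)\to0$ in probability.

\emph{Step 4: the contradiction.} We add a few intervals, a device known in percolation theory
as sprinkling. Let $n\in\Nc$ and $\eps_n=1/(V_n\sqrt k)$. For $1\le s\le n$ and $\ell\le L_n$, add
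an independent Poisson number, with mean $\eps_n\omega_\ell$, of copies of $[s,s+\ell)$. Let
$\xi'\ge\xi$ be the new coverage process.

The density of the Poisson law with mean $\mu+\mu'$ with respect to the one with mean $\mu$ has
second moment $\exp(\mu'^2/\mu)$. By \eqref{eq:Vn} and $n\le2km$, the density of the new interval
counts with respect to the old ones therefore has second moment
\[
  \exp(n\eps_n^2V_n)=\exp\{n/(kV_n)\}\le e^{12/c}.
\]
By the Cauchy--Schwarz inequality, $H_n(\xi')\to0$ in probability along $\Nc$ as well.

Let $W_n$ be the number of integers $t\in[L_n,n-m]$ with $\xi_t=0$ and $\xi_t'=1$. In both
schemes, each such $t$ belongs to a fraction at least $m/n$ of the blocks. The derivative of
$s\mapsto\Pi_s(\bu)$ is bounded below by some $c'>0$. Hence
\[
  H_n(\xi')-H_n(\xi)\ge c'\sqrt k\,W_n/n,
\]
and so $\sqrt k\,W_n/n\to0$ in probability along $\Nc$.

On the other hand, each $t\in[L_n,n-m]$ is covered by a Poisson number of new intervals with mean
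$\eps_nV_n=k^{-1/2}$. As $L_n=o(n)$, we get $\E[\sqrt k\,W_n/n]\to1-\vartheta>0$. Moreover, $W_n$ is
at most the total length of the new intervals. That length has mean $n/\sqrt k$ and variance at
most $L_nn/\sqrt k\le n^2/k$. Thus $\sqrt k\,W_n/n$ is bounded in $L^2$, hence uniformly integrable,
and it cannot tend to zero in probability.
\end{proof}

\subsection{Proofs for Subsection~\ref{s:rough}}

\begin{proof}[Proof of Proposition~\ref{t:rough}]
Choose an infinite set $\Nc$ with $\sum_{n\in\Nc}k_n^{-1/2}\le1/4$. For $n\in\Nc$, let
\[
  E_n=\bigl(2^{-1/m},\,(1/2+k^{-1/2})^{1/m}\bigr],\qquad E=\bigcup_{n\in\Nc}E_n .
\]
The interval $E_n$ has length at most $2/(m\sqrt k)$ and distance at least $1/(4m)$ from $1$.
Writing $|\cdot|$ for Lebesgue measure, we have $|E|\le1/2$ and
\[
  |E\cap(1-t,1]|\le8t\sum_{n\in\Nc:\,m_n\ge1/(4t)}k_n^{-1/2}=o(t)\qquad(t\downarrow0).
\]
Let $V$ and $V'$ be independent and uniform on $[0,1]$ and on $[0,1]\setminus E$, respectively. Let
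$\bX_1=(V,V)$ if $V\in E$ and $\bX_1=(V,V')$ otherwise. Both margins are uniform. The probability
that both coordinates exceed $1-t$ is at most $|E\cap(1-t,1]|+2t^2=o(t)$. For i.i.d.\ copies of
$\bX_1$ and $\bu\in(0,1]^2$, it follows that
\[
  C_m(\bu)=C_1(\bu^{1/m})^m=\{u_1^{1/m}+u_2^{1/m}-1+o(1/m)\}^m\to u_1u_2 .
\]
If $n\in\Nc$ and $X_{1,1}\in E_n$, then $X_{1,2}>2^{-1/m}$. Therefore
$C_m(1/2+k^{-1/2},1/2)=C_m(1/2,1/2)$. At $\bu=(1/2,1/2)$, with $j=1$ and $x=1$, the left-hand side of
\eqref{eq:diffq} thus vanishes along $\Nc$, while the right-hand side equals $1/2$.
\end{proof}

\end{document}
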